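\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Classification of derivation relations]
{Higher derivation relations for multiple harmonic $q$-series and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the higher derivations which preserve multiple harmonic $q$-series,
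or multiple zeta values, up to a constant factor.
They correspond to the solutions of one quadratic equation in a free algebra,
and already in the first order there is one for every cyclic word.
As an application we show that the derivations of Takeyama and of Ihara, Kaneko and Zagier
span all the ordinary derivations which give linear relations.
\end{abstract}
\maketitle

\section{Introduction}

This article extends Takeyama's derivation relations for multiple harmonic $q$-series \cite{T}.
We construct a much larger family of operators which obey a Leibniz rule and give linear relations,
and we prove that the family is complete.
Both results hold for multiple zeta values as well.

Let $\mathfrak{h}^{0}=\C+x\,\C\langle x,y\rangle\, y$.
The \textit{multiple zeta values} (MZVs) are the values of the linear map
on $\mathfrak{h}^{0}$ given by
\begin{align*}
x^{k_{1}-1}y\cdots x^{k_{r}-1}y\longmapsto
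\zeta(k_{1},\ldots,k_{r})=\sum_{m_{1}>\cdots>m_{r}\ge1}m_{1}^{-k_{1}}\cdots m_{r}^{-k_{r}}.
\end{align*}
Ihara, Kaneko and Zagier \cite{IKZ} show that, for each $n\ge1$,
this map kills the image of $\mathfrak{h}^{0}$ under the derivation which sends
$x$ to $x(x+y)^{n-1}y$ and $x+y$ to $0$.
Bradley \cite{Bradley} proves the same for the $q$-analogue $\zeta_{q}(k_{1},\ldots,k_{r})$,
in which $m^{-k}$ is replaced by $q^{(k-1)m}/[m]^{k}$.
Here $0<|q|<1$ and $[m]=1+q+\cdots+q^{m-1}$.

Takeyama works with a wider class of $q$-series.
In the free algebra $\fH=\C\langle a,b\rangle$ put
\begin{align*}
\hbar=1-q,\qquad A=a+\hbar,\qquad B=b+1,\qquad z=AB-\hbar,
\end{align*}
and define a linear map $Z_{q}$ on $\widehat{\fH^{0}}=\C+a\fH b$ by
\begin{align*}
Z_{q}(a^{k_{1}}b\cdots a^{k_{r}}b)=
\sum_{m_{1}>\cdots>m_{r}\ge1}\ \prod_{j=1}^{r}\left(\frac{q^{m_{j}}}{[m_{j}]}\right)^{k_{j}}.
\end{align*}
The main theorem of \cite{T} says that $Z_{q}(\partial_{n}(w))=0$
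for $w\in\widehat{\fH^{0}}$ and $n\ge1$, where $\partial_{n}$ is the derivation given by
\begin{align}
\partial_{n}(a)=\frac{(-1)^{n}}{n}az^{n-1}Ab,\qquad
\partial_{n}(b)=\frac{(-1)^{n-1}}{n}aBz^{n-1}b.
\label{eq:partial}
\end{align}

We ask for all the operators of this kind.
Let $R=\C\oplus J$ be a finite-dimensional algebra, not necessarily commutative,
in which $J$ is a nilpotent ideal.
We consider linear maps $T:\widehat{\fH^{0}}\to\widehat{\fH^{0}}\otimes R$
which are the identity modulo $J$ and satisfy
\begin{align}
T(ww')=T(w)\,T(1)^{-1}\,T(w').
\label{eq:Leibniz}
\end{align}
We normalize the constant term of $T(1)$ to be $1$, and call such maps \textit{higher derivations}.
An ordinary derivation $\partial$ gives the example $T=\mathrm{id}+\epsilon\partial$ with $\epsilon^{2}=0$.
We do not assume that $T$ extends to $\fH$, nor that it has bounded degree.

Suppose that $f,g,f',g'\in\fH\otimes J$ satisfy $Af=f'A$, $gB=Bg'$ and
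\begin{align}
f+g-g\,ba\,f=f'+g'-f'\,ab\,g'.
\label{eq:main}
\end{align}
Put $u=(1-afb)^{-1}$ and $v=(1-agb)^{-1}$,
and let $\rho$ be the algebra homomorphism with $\rho(A)=vA$ and $\rho(B)=Bu$.
Our first main result (Theorem \ref{thm:relation}) is the relation
\begin{align}
Z_{q}(u\,\rho(w)\,v)=Z_{q}(uv)\,Z_{q}(w)\qquad(w\in\widehat{\fH^{0}}).
\label{eq:intro-relation}
\end{align}
The second (Theorem \ref{thm:complete}) is its converse.
For each fixed $q$, \textit{every higher derivation $T$ such that $Z_{q}\circ T$ is
a constant multiple of $Z_{q}$ has the form $w\mapsto u\rho(w)v$
for a unique solution of \eqref{eq:main}}.
The two theorems are also proved at $q=1$, where they concern the real numbers
$\zeta(k_{1},\ldots,k_{r})$. No transcendence conjecture is needed.

In the first order, equation \eqref{eq:main} is solved by cyclic derivatives.
For a word $H$ let $H_{a}$ be the sum of $w_{2}w_{1}$ over all the factorizations $H=w_{1}aw_{2}$,
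and define $H_{b}$ likewise.
Let $D_{H}$ be the derivation with $D_{H}(a)=aBH_{b}\,bA$ and $D_{H}(b)=-BaH_{a}Ab$.
If $H$ contains both letters, then
\begin{align}
Z_{q}\bigl(D_{H}(w)-aH_{a}Ab\,w+w\,aBH_{b}\,b\bigr)=0\qquad(w\in\widehat{\fH^{0}}).
\label{eq:intro-cyclic}
\end{align}
The words of length $n$ give about $2^{n}/n$ linearly independent operators,
whereas \eqref{eq:partial} gives one for each $n$.
The relations \eqref{eq:intro-cyclic} do not all lie in the span of Takeyama's relations
(Remark \ref{rem:Hoffman}).
On the other hand, the converse shows that an ordinary derivation of $\widehat{\fH^{0}}$,
or of $\mathfrak{h}^{0}$, whose image consists of relations
must be a linear combination of the known ones (Corollary \ref{cor:derivation}).

Several earlier results are close to ours.
For MZVs the derivation relations are contained in the linear part of
Kawashima's relation \cite{Kawashima,Tanaka}, whose $q$-analogue is due to Takeyama \cite{T0}.
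That family corresponds to the case $uv=1$ of \eqref{eq:intro-relation}.
The case $w=1$ of \eqref{eq:intro-cyclic} is a form of the cyclic sum formula of
Hoffman and Ohno \cite{HO} (see \cite{Bradley,OT} for $\zeta_{q}$).
Tanaka and Wakabayashi \cite{TW} point out its resemblance to the derivation relations,
and Hirose, Murahara and Murakami \cite{HMM} deduce both from relations among cyclic analogues of MZVs.
A broad generalization of the cyclic sum formula for MZVs has just appeared in \cite{Sand}.
We have not compared it with ours in detail.
It may well contain our first-order relations at $q=1$, and we claim no priority for those.
Other large families of relations among $q$-series are given in \cite{Hirose,HMW}.
To our knowledge the general relation \eqref{eq:intro-relation} and its converse are new,
also at $q=1$.
What we classify is operators; we do not assert that the resulting relations span the kernel of $Z_{q}$.

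Our proofs do not use the double shuffle relations.
We regard words as infinite triangular matrices.
Equation \eqref{eq:main} says that $\rho$ preserves a $q$-commutation relation,
so that $\rho$ is the conjugation by a matrix.
For the converse we recover this matrix from $T$ by an asymptotic argument,
and determine it from the poles of a difference equation.

Section \ref{sec:matrix} sets up the matrices.
The higher derivation relations are proved in Section \ref{sec:relation},
and their completeness in Section \ref{sec:complete}.
In Section \ref{sec:application} we solve \eqref{eq:main} in the first order and in the case $uv=1$.

\section{Matrices of multiple harmonic sums}\label{sec:matrix}

\subsection{Preliminaries}

From now on $q$ is a fixed complex number such that $0<|q|<1$ or $q=1$.
We keep the notation $\fH,\hbar,A,B,z$ of the introduction.
To treat the two cases together, put $k_{0}=0$ if $|q|<1$ and $k_{0}=1$ if $q=1$.
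Set $x=a$, $y=a^{k_{0}}b$ and
\begin{align*}
\fA=\C\langle x,y\rangle,\quad
\fA^{1}=\C+\fA y,\quad
\fA^{0}=\C+x\fA y,\quad
\fB=\C\langle a,ba^{k_{0}}\rangle .
\end{align*}
If $|q|<1$, then $\fA=\fB=\fH$ and $\fA^{0}=\widehat{\fH^{0}}$.
If $q=1$, then $\fA^{0}=\mathfrak{h}^{0}$ and $a\fB=\fA a$.

The numbers $\xi_{m}=q^{m}/[m]$ $(m\ge1)$ are distinct and non-zero, and they tend to $0$. We have
\begin{align}
\xi_{m}+\hbar=\frac{1}{[m]},\quad
\xi_{n}-\xi_{m}=\frac{q^{n}[m-n]}{[m][n]},\quad
\xi_{m-n}=\frac{\xi_{m}(\xi_{n}+\hbar)}{\xi_{n}-\xi_{m}}
\label{eq:xi}
\end{align}
for $m>n\ge1$.

By an \textit{index} we mean a possibly empty tuple $\bk=(k_{1},\ldots,k_{r})$ of integers $\ge k_{0}$.
It is \textit{admissible} if it is empty or $k_{1}>k_{0}$.
The words $b_{\bk}=a^{k_{1}}b\cdots a^{k_{r}}b$ form a basis of $\fA^{1}$,
and those with admissible $\bk$ form a basis of $\fA^{0}$.
For $m>n\ge0$ set
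\begin{align*}
S_{\bk}(m,n)=\sum_{m>m_{1}>\cdots>m_{r}>n}\xi_{m_{1}}^{k_{1}}\cdots\xi_{m_{r}}^{k_{r}},
\qquad S_{\emptyset}(m,n)=1.
\end{align*}
If $\bk$ is admissible, the series $S_{\bk}(\infty,n)$ converges absolutely.
We define a linear map $Z:\fA^{0}\to\C$ by $Z(b_{\bk})=S_{\bk}(\infty,0)$.
It is $Z_{q}$ if $|q|<1$, and it gives the MZVs if $q=1$.

Let $a$ act on $t\C[[t]]$ by $a\,t^{m}=\xi_{m}t^{m}$,
and let $b$ act on $\C[[t]]$ as multiplication by $t/(1-t)$. This is the action used in \cite{T}.
Then $\fH$ acts on $t\C[[t]]$, and $\C+\fH b$ acts on $\C[[t]]$.
We write $\one$ for the constant series $1$.
For an operator $M$ we denote by $M(m,n)$ the coefficient of $t^{m}$ in $Mt^{n}$,
and identify $M$ with this matrix.
The matrix of $a^{i}$ is diagonal. That of $a^{i}b\,b_{\bk}a^{j}$ is strictly lower triangular, with
\begin{align*}
(a^{i}b\,b_{\bk}a^{j})(m,n)=\xi_{m}^{i}\,S_{\bk}(m,n)\,\xi_{n}^{j}\qquad(m>n).
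\end{align*}
Let $\fP$ be the span of the words of these two types.
It is $\fH$ if $|q|<1$, and the span of the words not containing $bb$ if $q=1$.
It contains $\fA$, $\fB$ and $B\fA$, and is stable under multiplication by $a$ on either side.
Every $p\in\fP$ has an expansion
\begin{align}
p(m,n)=\sum_{\bk}p_{\bk}(\xi_{m},\xi_{n})S_{\bk}(m,n)\qquad(m>n\ge1),
\label{eq:expansion}
\end{align}
where the coefficient of $X^{i}Y^{j}$ in the polynomial $p_{\bk}(X,Y)$
is that of $a^{i}b\,b_{\bk}a^{j}$ in $p$.

For $w\in\fA^{0}$ and $n\ge0$ put $\tau_{n}(w)=\sum_{m}w(m,n)$,
so that $\tau_{n}(b_{\bk})=S_{\bk}(\infty,n)$. Then
\begin{align}
Z(ww')=\sum_{n\ge0}\tau_{n}(w)\,w'(n,0)\qquad(w,w'\in\fA^{0}).
\label{eq:pairing}
\end{align}

We also need the operators
\begin{align*}
Ut^{m}=q^{m}t^{m},\qquad Vt^{m}=t^{m+1},\qquad \Theta t^{m}=[m]t^{m}\qquad(m\ge0).
\end{align*}
They satisfy $B=(1-V)^{-1}$, $b=BV$, $UV=qVU$ and
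\begin{align}
\Theta V-qV\Theta=V.
\label{eq:commutation}
\end{align}
On $t\C[[t]]$ we have $\Theta=A^{-1}$ and $U=\Theta a$.

\subsection{Linear independence}

For $m>n$ we have the recurrences
\begin{align}
\begin{split}
S_{(k,\bl)}(m+1,n)&=S_{(k,\bl)}(m,n)+\xi_{m}^{k}S_{\bl}(m,n),\\
S_{(\bl,k)}(m,n-1)&=S_{(\bl,k)}(m,n)+\xi_{n}^{k}S_{\bl}(m,n).
\end{split}
\label{eq:recurrence}
\end{align}
The following lemma is proved by the standard argument for nested sums.

\begin{lem}\label{lem:independence}
Identify two sequences when they agree from some point on.
\begin{enumerate}
\item[(i)] For fixed $n\ge0$, the sequences $m\mapsto S_{\bk}(m,n)$ are linearly independent
over the field of rational functions in $\xi_{m}$.
\item[(ii)] The sequences $n\mapsto S_{\bk}(\infty,n)$ with admissible $\bk$ are linearly independent
over the field of rational functions in $\xi_{n}$.
\end{enumerate}
\end{lem}

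\begin{proof}
Suppose that there is a non-trivial relation $\sum c_{\bk}(\xi_{m})S_{\bk}(m,n)=0$.
Choose one whose largest length $r$ of an index is minimal,
and among those one with the fewest indices of length $r$.
Then $r\ge1$, and we may assume that $c_{\bk}=1$ for some $\bk$ of length $r$.
Let $\bl$ be this index with its first entry removed.

Subtract the relation at $m$ from that at $m+1$ and use \eqref{eq:recurrence}.
By minimality the result is the trivial relation.
Hence the coefficients of length $r$ are invariant under the shift, so they are constants, and
\begin{align*}
c_{\bl}(\xi_{m})-c_{\bl}(\xi_{m+1})=\sum_{k\ge k_{0}}c_{(k,\bl)}\xi_{m}^{k}.
\end{align*}
The right side is a non-zero polynomial in $\xi_{m}$.
Regard both sides as rational functions of $q^{m}$, or of $m$ if $q=1$.
The left side cannot have exactly one pole in the orbit $q^{\mathbb{Z}}$ (respectively $\mathbb{Z}$),
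as one sees from the two extreme poles of $c_{\bl}$ in that orbit.
So the polynomial is a non-zero constant.
For $q=1$ this contradicts $k_{0}=1$.
For $|q|<1$ it is impossible because the Laurent expansion of the left side at $q^{m}=0$
has no constant term.

For (ii) use the second recurrence in the same way.
Removing the last entry of an admissible index gives an admissible index.
\end{proof}

We will use the lemma in three ways.
First, the maps $w\mapsto w\one$ on $\fA^{1}$ and $w\mapsto(\tau_{n}(w))_{n}$ on $\fA^{0}$ are injective.
Second, suppose that $\sum c_{\bk}(\xi_{m},\xi_{n})S_{\bk}(m,n)=0$ for all large $n$ and all $m$
large in terms of $n$, where $c_{\bk}\in\C(X,Y)$. Then all the $c_{\bk}$ vanish.
Third, an element of $\fP$ is determined by its matrix entries with $n\ge2$.

\section{Higher derivation relations}\label{sec:relation}

\subsection{Balanced pairs}

Let $R=\C\oplus J$ be a finite-dimensional associative algebra,
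where $J$ is an ideal with $J^{\nu+1}=0$. We fix a submultiplicative norm on $R$.
We write $\fH_{R}=\fH\otimes R$ and so on, and extend $Z$ and $\tau_{n}$ by $R$-linearity.
Matrices over $R$ act on $R[[t]]$ from the left.
An element or a lower triangular matrix which is congruent to $1$ modulo $J$ is invertible.

\begin{defn}
A \textit{higher derivation} is a linear map $T:\fA^{0}\to\fA^{0}_{R}$ satisfying \eqref{eq:Leibniz}
such that $T(w)\equiv w$ modulo $J$ and the constant term of $T(1)$ is $1$.
\end{defn}

The last condition is only a normalization,
since \eqref{eq:Leibniz} is preserved when $T$ is multiplied on the left by an element of $1+J$.

Set
\begin{align*}
\fF=\fB\cap(\C+\fH A),\qquad \fG=\fB\cap(\C+B\fH).
\end{align*}
If $q=1$, then $\fF=\fB$ and $\fG=\C+Ba\fB$.
In both cases, for $f\in\fF$ and $g\in\fG$ there are unique $f',g'\in\fA$ such that
\begin{align*}
Af=f'A,\qquad gB=Bg'.
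\end{align*}

\begin{defn}
A \textit{pair} is an element $(f,g)$ of $(\fF\otimes J)\times(\fG\otimes J)$. We attach to it
\begin{align*}
&u=(1-afb)^{-1},\qquad v=(1-agb)^{-1},\\
&\Omega=(f'+g'-f'abg')-(f+g-gbaf)\in\fP\otimes J,
\end{align*}
the algebra homomorphism $\rho:\fH\to\fH_{R}$ with $\rho(A)=vA$ and $\rho(B)=Bu$, and the map
\begin{align*}
T_{f,g}(w)=u\,\rho(w)\,v.
\end{align*}
The pair is \textit{balanced} if $\Omega=0$ and, in the case $q=1$, the constant term of $f+g$ is zero.
\end{defn}

\begin{lem}\label{lem:well-defined}
If $uv\in\fA^{0}_{R}$, then $T_{f,g}$ is a higher derivation and maps $x\fA y$ into $x\fA_{R}y$.
The hypothesis holds for every pair if $|q|<1$, and for every balanced pair if $q=1$.
\end{lem}

\begin{proof}
The identity \eqref{eq:Leibniz} is immediate.
If $|q|<1$, the other assertions follow from $u,v\in1+a\fH_{R}b$,
$\rho(a)=a+(v-1)A$ and $\rho(b)=b+B(u-1)$.

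Let $q=1$. Then $u,v\in1+\fA_{R}y$, and the first assertion follows from
\begin{align*}
\rho(x)=vx,\qquad \rho(y)=v\{y+(x+y)(u-1)\}.
\end{align*}
We have $(uv)^{-1}=1-apb$ with $p=f+g-gbaf\in\fB_{R}$.
If the pair is balanced, then $p$ also lies in $\fA_{R}$ and has no constant term.
Hence $p\in a\fB_{R}$ and $apb\in x\fA_{R}y$.
\end{proof}

For a pair we define operators on $R[[t]]$ by
\begin{align*}
\widetilde{\Theta}=\Theta v^{-1}=\Theta-Ugb,\qquad
\widetilde{V}=1-u^{-1}(1-V)=(1+af)V.
\end{align*}
Thus $\rho(B)=(1-\widetilde{V})^{-1}$ on $R[[t]]$, and $\rho(A)=\widetilde{\Theta}^{-1}$ on $tR[[t]]$.
The next formula explains equation \eqref{eq:main}.

\begin{lem}\label{lem:defect}
For every pair we have
$\widetilde{\Theta}\widetilde{V}-q\widetilde{V}\widetilde{\Theta}-\widetilde{V}=-U\Omega V$.
\end{lem}

\begin{proof}
We have $Vgb=VgBV=bg'V$.
On $tR[[t]]$ we have $f\Theta=\Theta f'$, and hence $af\Theta=Uf'$ and $afU=Uf'a$.
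Using \eqref{eq:commutation} we get
\begin{align*}
\widetilde{\Theta}\widetilde{V}&=\{\Theta+U(f-gb-gbaf)\}V,\\
q\widetilde{V}\widetilde{\Theta}+\widetilde{V}&=(1+af)(\Theta-Ubg')V
=\{\Theta+U(f'-bg'-f'abg')\}V.
\end{align*}
Now subtract, and note that $gB=Bg'$ gives $bg'-gb=g-g'$.
\end{proof}

\begin{prop}\label{prop:G}
For a balanced pair define a lower triangular matrix $G_{f,g}$ by
$G_{f,g}\,t^{n}=\widetilde{V}^{n}v\one$.
Then $G_{f,g}\equiv1$ modulo $J$, and
\begin{align*}
G_{f,g}\,a\,G_{f,g}^{-1}=\rho(a)\ \text{ on }tR[[t]],\qquad
G_{f,g}\,b\,G_{f,g}^{-1}=\rho(b)\ \text{ on }R[[t]].
\end{align*}
In particular $T_{f,g}(w)\one=uG_{f,g}\,w\one$ for $w\in\fA^{0}$.
\end{prop}

\begin{proof}
Write $G=G_{f,g}$. By definition $G\equiv1$, $G\one=v\one$ and $GV=\widetilde{V}G$.
We have $\widetilde{\Theta}v\one=0$, and
$\widetilde{\Theta}\widetilde{V}=\widetilde{V}(q\widetilde{\Theta}+1)$ by Lemma \ref{lem:defect}.
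Since $[n+1]=q[n]+1$, induction gives $\widetilde{\Theta}Gt^{n}=[n]Gt^{n}$,
that is, $G\Theta=\widetilde{\Theta}G$.
The assertions follow from $A=\Theta^{-1}$ and $B=(1-V)^{-1}$.
\end{proof}

\subsection{The relations}

\begin{thm}\label{thm:relation}
For every balanced pair $(f,g)$ and every $w\in\fA^{0}$ we have
\begin{align*}
Z(T_{f,g}(w))=Z(uv)\,Z(w).
\end{align*}
\end{thm}

\begin{proof}
Let $\ell^{1}\subset R[[t]]$ be the Banach space of series with absolutely summable coefficients,
and let $\mathrm{ev}:\ell^{1}\to R$ be the evaluation at $t=1$.
Put $W=(1-V)afb$. Then $u\widetilde{V}u^{-1}=V+W$, so that
\begin{align*}
uG_{f,g}\,t^{n}=(V+W)^{n}uv\one .
\end{align*}
Here $uv\one\in\ell^{1}$ by Lemma \ref{lem:well-defined}. We claim that, for some constant $C$,
\begin{align}
\|Wt^{n}\|\le C\,\frac{\log^{C}(n+2)}{n+1},\qquad \mathrm{ev}(Wt^{n})=0\qquad(n\ge0).
\label{eq:W}
\end{align}
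The element $afb$ is a combination of words $p=a^{i}b\,b_{\bk}$ with $i\ge1$.
The coefficients of $(1-V)p\,t^{n}$ are the differences $p(m,n)-p(m-1,n)$ for $m>n$.
If $|q|<1$, they decay exponentially in $m$, uniformly in $n$.
If $q=1$, the one at $m=n+1$ is at most $1/(n+1)$,
and by \eqref{eq:recurrence} the later ones are $O(m^{-2}\log^{C}m)$, uniformly in $n$.
In both cases their sum is $\lim_{m\to\infty}p(m,n)=0$. This proves \eqref{eq:W}.

A product containing more than $\nu$ factors $W$ vanishes, and $\|V\|=1$. Therefore
\begin{align*}
\|(V+W)^{n}\|\le\sum_{l=0}^{\nu}\Bigl(\sum_{j<n}\|WV^{j}\|\Bigr)^{l},
\end{align*}
which by \eqref{eq:W} grows at most like a power of $\log n$.
Moreover $\mathrm{ev}\circ(V+W)=\mathrm{ev}$, and so
\begin{align}
\mathrm{ev}(uG_{f,g}\,t^{n})=Z(uv)\qquad(n\ge0).
\label{eq:column}
\end{align}
Since $w(n,0)=O(n^{-3/2})$, the series $T_{f,g}(w)\one=\sum_{n}w(n,0)\,uG_{f,g}\,t^{n}$
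converges in $\ell^{1}$. Applying $\mathrm{ev}$ term by term we obtain the theorem.
\end{proof}

\begin{rem}
Let $|q|<1$ and $X\in J$. The pairs $(X,0)$ and $(0,X)$ are balanced.
For them $T_{f,g}$ is $(1-abX)^{-1}\Phi_{X}$ and $(1-abX)^{-1}\Psi_{X}$ in the notation of \cite{T},
that is, the stuffle and the shuffle product with $(1-abX)^{-1}$.
The third homomorphism $\Delta_{X}$ of \cite{T} is the case $\mu=X$ of Theorem \ref{thm:hom} below.
\end{rem}

\section{Completeness of the higher derivation relations}\label{sec:complete}

\subsection{The matrix of a higher derivation}

\begin{prop}\label{prop:Gamma}
Let $T$ be a higher derivation such that $Z\circ T=\Lambda Z$ for some $\Lambda\in R$.
Then there is a unique lower triangular matrix $\Gamma$ over $R$ such that
$T(w)\one=\Gamma w\one$ for all $w\in\fA^{0}$.
It satisfies $\Gamma\equiv1$ modulo $J$ and
\begin{align*}
\Gamma w\Gamma^{-1}=T(w)T(1)^{-1}\qquad(w\in\fA^{0}).
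\end{align*}
\end{prop}

\begin{proof}
Put $\sigma(w)=T(w)T(1)^{-1}$.
It is an algebra homomorphism, and $T(ww')=\sigma(w)T(w')$.

\textit{Step 1: estimates.} Let $p=a^{2}b$. For $s\ge1$ and $m\ge0$ set
\begin{align*}
&\Pi_{m}(s)=\sum_{i\ge0}s^{i}\tau_{m}(p^{i})=\prod_{j>m}(1+s\xi_{j}^{2}),\qquad
\Pi^{+}_{m}(s)=\prod_{j>m}(1+s|\xi_{j}|^{2}),\\
&\Xi_{m}(s)=\sum_{i\ge0}s^{i}\tau_{m}(\sigma(p)^{i}-p^{i})\in J.
\end{align*}
The numbers $\Pi^{+}_{m}(s)$ decrease with $m$.
For fixed $m$ we have $\Pi^{+}_{m}(s)\asymp s^{-m}\Pi^{+}_{0}(s)$ as $s\to\infty$.

There are $c>0$ and an unbounded set of values of $s$ on which
\begin{align}
|\Pi_{m}(s)|\ge c\,\Pi^{+}_{m}(s)\qquad(m\ge0).
\label{eq:lower}
\end{align}
This is trivial for $q=1$. For $|q|<1$ take $s=|\hbar|^{-2}|q|^{-2i-1}$ with $i$ a large integer.
The numbers $\theta_{j}=s|\xi_{j}|^{2}=|q|^{2(j-i)-1}|1-q^{j}|^{-2}$ then stay away from $1$,
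and $\min(\theta_{j},\theta_{j}^{-1})=O(|q|^{2|j-i|})$.
Hence $\prod_{j}|1-\theta_{j}|/(1+\theta_{j})$ is bounded below independently of $i$,
which gives \eqref{eq:lower}.

Next we show that
\begin{align}
\|\Xi_{m}(s)\|\le Cs^{2\nu}\,\Pi^{+}_{m}(s)\qquad(m\ge0,\ s\ge1).
\label{eq:upper}
\end{align}
Put $Q=\sum_{i}s^{i}p^{i}$. Since $\sigma(p)-p\in\fA^{0}\otimes J$,
the series $\Xi_{m}(s)$ is a fixed finite linear combination of terms
$s^{l}\tau_{m}(Qh_{1}Q\cdots h_{l}Q)$ with $l\le\nu$ and words $h_{1},\ldots,h_{l}\in\fA^{0}$.
Each term is a sum over decreasing sequences of integers greater than $m$.
Let $I$ be the set of the integers which belong to the factors $p$.
It can be divided among the factors $Q$ in at most $(|I|+1)^{l}$ ways.
The sum of the absolute values over the other variables is bounded by a constant.
Since
\begin{align*}
\sum_{I}\binom{|I|}{i}\prod_{j\in I}s|\xi_{j}|^{2}\le
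\Bigl(s\sum_{j\ge1}|\xi_{j}|^{2}\Bigr)^{i}\,\Pi^{+}_{m}(s)\qquad(i\ge0),
\end{align*}
we obtain \eqref{eq:upper}, and all the series converge absolutely.

\textit{Step 2: construction of $\Gamma$.}
Let $w\in\fA^{0}$ satisfy $w\one\in t^{M}\C[[t]]$, and write $T(w)\one=\sum\varphi_{m}t^{m}$.
From $Z(\sigma(p)^{i}T(w))=\Lambda Z(p^{i}w)$ and \eqref{eq:pairing} we get
\begin{align}
\sum_{m\ge0}(\Pi_{m}(s)+\Xi_{m}(s))\varphi_{m}=\Lambda\sum_{m\ge M}\Pi_{m}(s)w(m,0).
\label{eq:generating}
\end{align}
We prove by induction on $k$ that $\varphi_{m}\in J^{k+1}$ for $m<M-2\nu k$.
The case $k=0$ is clear.
Let $k\ge1$ and $M'=M-2\nu(k-1)$. We may assume that $M'>0$, and we work in $R/J^{k+1}$.
There $\Xi_{m}(s)\varphi_{m}=0$ for $m<M'$, so \eqref{eq:upper} and \eqref{eq:generating} give
\begin{align*}
\sum_{m\ge0}\Pi_{m}(s)\varphi_{m}=O\bigl(s^{2\nu-M'}\Pi^{+}_{0}(s)\bigr).
\end{align*}
If $\varphi_{m_{0}}$ is the first non-zero coefficient, the left side has
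the exact order $s^{-m_{0}}\Pi^{+}_{0}(s)$ on the set where \eqref{eq:lower} holds.
Hence $m_{0}\ge M'-2\nu$, as required.

Taking $k=\nu$ we see that, for arbitrary $w\in\fA^{0}$,
the coefficient of $t^{m}$ in $T(w)\one$ is a linear function of the $w(n,0)$ with $n\le m+2\nu^{2}$.
Any finitely many of the $w(n,0)$ can be prescribed, by using $1$ and $a^{j}b$ $(j\ge2)$
and Vandermonde's determinant.
So there is a unique matrix $\Gamma$ with finite rows such that $T(w)\one=\Gamma w\one$,
and $\Gamma(m,n)=0$ for $n>m+2\nu^{2}$.
For the same reason $\Gamma\equiv1$ modulo $J$,
and $\Gamma ww'\one=\sigma(w)\Gamma w'\one$ implies that $\Gamma w=\sigma(w)\Gamma$.

\textit{Step 3: triangularity.}
Suppose that $\Gamma$ is lower triangular modulo $J^{k}$, where $k\ge1$.
For $j\ge2$ the matrix $\sigma(a^{j}b)$ then has zero diagonal modulo $J^{k}$,
so its constant term $c_{j}$ lies in $J^{k}$.
Work modulo $J^{k+1}$, and suppose that the highest non-zero diagonal of $\Gamma$ is
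$\gamma_{m}=\Gamma(m,m+d)\in J^{k}$ with $d\ge1$.
The $(m,m+d-1)$ entry of $\Gamma a^{j}b=\sigma(a^{j}b)\Gamma$ reads
\begin{align*}
\gamma_{m}\xi_{m+d}^{j}=c_{j}\delta_{d,1}+\gamma_{m-1}\xi_{m}^{j},
\end{align*}
where the last term is absent for $m=0$.
Hence $\gamma_{m}\xi_{m+d}^{j}-\gamma_{m-1}\xi_{m}^{j}=\gamma_{0}\xi_{d}^{j}$
for all $m\ge1$ and $j\ge2$.
As $\xi_{m+d}$ differs from $\xi_{m}$ and $\xi_{d}$, we get $\gamma_{m}=0$ for $m\ge1$.
Then $m=2$ gives $\gamma_{0}=0$, a contradiction.
By induction $\Gamma$ is lower triangular.
\end{proof}

\subsection{Two lemmas on derivations}

The first lemma lets us pass from $\fA^{0}$ to the generators $a$ and $b$.

\begin{lem}\label{lem:extension}
Let $\alpha:t\C[[t]]\to t\C[[t]]$ and $\beta:\C[[t]]\to t\C[[t]]$ be linear maps.
For a word $w$ ending in $b$ define an operator $D(w)$ by the Leibniz rule from
$D(a)=\alpha$ and $D(b)=\beta$.
Suppose that $D(xy)$, $D(x^{2}y)$ and $D(xy^{2})$ are given by elements of $x\fA y$.
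Then $\alpha\in x\fA$, and $\beta=\omega b$ with $\omega\in\fP$.
\end{lem}

\begin{proof}
Write the three elements as $xw_{1}y$, $xw_{2}y$ and $xw_{3}y$, and put $p=w_{2}-xw_{1}$.
The maps $x:t\C[[t]]\to t\C[[t]]$ and $y:\C[[t]]\to t\C[[t]]$ are bijective.
So the Leibniz rule gives
\begin{align*}
\alpha=xpx^{-1},\qquad D(y)=(w_{1}-px^{-1})y,\qquad yD(y)=(w_{3}-w_{1}y)y.
\end{align*}
The last two formulas imply that $yp=(yw_{1}+w_{1}y-w_{3})x$ as operators, and hence in $\fA$.
Therefore $p=p_{0}x$ with $p_{0}\in\fA$, so that $\alpha=xp_{0}$ and $D(y)=(w_{1}-p_{0})y$.
If $|q|<1$, take $\omega=w_{1}-p_{0}$.
If $q=1$, then $D(y)=\alpha b+a\beta$, and we take $\omega=a^{-1}(w_{1}-p_{0})a-p_{0}\in\fB+\fA$.
\end{proof}

The second lemma solves the linearization of \eqref{eq:commutation}.

\begin{lem}\label{lem:difference}
Let $\alpha\in x\fA$ have zero diagonal, and let $\omega,\Omega\in\fP$.
Put $K(m,n)=\alpha(m,n)/(\xi_{n}-\xi_{m})$, and suppose that
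\begin{align}
K(m,n)-K(m-1,n-1)+\xi_{m-n}\Omega(m,n)=\omega(m,n)-\omega(m-1,n)
\label{eq:difference}
\end{align}
for $m>n\ge2$. Then there are $f\in\fF$, $g\in\fG$, $c\in\fA y$ and $\lambda\in\C$ such that
\begin{align*}
\alpha=agbA+[c,a],\qquad \omega b=B(\lambda+af)b+[c,b].
\end{align*}
\end{lem}

\begin{proof}
We write $X$ and $Y$ for $\xi_{m}$ and $\xi_{n}$.
Then $\xi_{m-1}$, $\xi_{n-1}$ and $\xi_{m-n}$ are respectively
\begin{align*}
X^{-}=\frac{X}{q-X},\qquad Y^{-}=\frac{Y}{q-Y},\qquad \chi=\frac{X(Y+\hbar)}{Y-X}.
\end{align*}
By \eqref{eq:recurrence}, replacing $m$ by $m+1$, $m$ by $m-1$, or $n$ by $n-1$
changes the family $(S_{\bk})_{\bk}$ by a matrix over $\C[X]$, $\C[X^{-}]$ or $\C[Y]$, respectively.
These matrices are unitriangular with respect to the length of $\bk$.
We expand \eqref{eq:difference} in various shifted families and compare coefficients,
as Lemma \ref{lem:independence} allows.

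\textit{Step 1: the pole $Y=q$.}
Expand \eqref{eq:difference} in the family $S_{\bk}(m-1,n-1)$.
In the notation \eqref{eq:expansion}, the coefficient coming from $K(m-1,n-1)$ is
$\alpha_{\bk}(X^{-},Y^{-})/(Y^{-}-X^{-})$.
The coefficients coming from the other terms lie in $\C(X)[Y,(Y-X)^{-1}]$
and have no pole along $Y=q$. Hence $\deg_{Y}\alpha_{\bk}\le1$.
Dividing $\alpha_{\bk}(X,X)/X$ by $X+\hbar$ with remainder, we can therefore write
\begin{align*}
\alpha_{\bk}=X\{(Y-X)c_{\bk}(X)+(Y+\hbar)\gamma_{\bk}(X)+h_{\bk}\}
\end{align*}
with polynomials $c_{\bk},\gamma_{\bk}$ and constants $h_{\bk}$.
If $q=1$, then $X^{2}$ divides $\alpha_{\bk}$, so $h_{\bk}=0$.

Put $c=\sum a\,c_{\bk}(a)\,b\,b_{\bk}\in\fA y$, and write $c=c_{0}b$.
Then $[c,b]=\omega_{c}b$ with $\omega_{c}=c-bc_{0}\in\fP$, and
\begin{align*}
&[c,a](m,n)=(\xi_{n}-\xi_{m})\,c(m,n),\\
&\omega_{c}(m,n)-\omega_{c}(m-1,n)=c(m,n)-c(m-1,n-1).
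\end{align*}
So \eqref{eq:difference} remains true when we replace $\alpha$ by $\alpha-[c,a]$
and $\omega$ by $\omega-\omega_{c}$. After this replacement
\begin{align*}
K(m,n)=\xi_{m-n}\{\gamma(m,n)+[n]\,h(m,n)\},
\end{align*}
where $\gamma(m,n)=\sum\gamma_{\bk}(X)S_{\bk}(m,n)$ and $h(m,n)=\sum h_{\bk}S_{\bk}(m,n)$.

\textit{Step 2: the vanishing of $h$.}
Let $|q|<1$. Divide \eqref{eq:difference} by $\chi$, expand it in the family $S_{\bk}(m,n)$,
and put $X=Y$ in the coefficients.
The right side gives $0$.
The terms with $\gamma$ and $\Omega$ give elements of $\C[Y,Y^{-}]$, which are regular at $Y=-\hbar$.
Suppose that $\bk$ has maximal length among the indices with $h_{\bk}\ne0$.
Then the terms with $h$ give
\begin{align*}
([n]-[n-1])\,h_{\bk}=\frac{Y}{q(Y+\hbar)}\,h_{\bk},
\end{align*}
which has a pole there. This contradiction shows that $h=0$.

\textit{Step 3: the pole $X=q$.} For $m>n\ge1$ write
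\begin{align*}
\gamma(m,n)&=\sum_{\bk}\tilde{\gamma}_{\bk}(X)S_{\bk}(m+1,n),\\
\omega(m,n)&=\sum_{\bk}\tilde{\omega}_{\bk}(X,Y)S_{\bk}(m+1,n-1)
\end{align*}
with polynomial coefficients.
Expanding \eqref{eq:difference} in the family $S_{\bk}(m,n-1)$, we find that
\begin{align*}
\chi\,\tilde{\gamma}_{\bk}(X^{-})-\tilde{\omega}_{\bk}(X^{-},Y)\in\C[X,Y,\chi].
\end{align*}
So this function has no pole along $X=q$.
Let $d$ be the larger of the degrees of $\tilde{\gamma}_{\bk}$ and $\tilde{\omega}_{\bk}$ in $X$,
and suppose that $d\ge1$. Multiply by $(X^{-})^{-d}$ and put $X=q$.
The coefficients $\gamma^{*}\in\C$ and $\omega^{*}\in\C[Y]$ of $X^{d}$ in the two polynomials then satisfy
\begin{align*}
\frac{q(Y+\hbar)}{Y-q}\,\gamma^{*}=\omega^{*}(Y).
\end{align*}
Since $q+\hbar=1$, both must vanish, which is absurd.
Hence $\tilde{\gamma}_{\bk}$ and $\tilde{\omega}_{\bk}$ do not depend on $X$.

\textit{Step 4: conclusion.}
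Note that $(Bb_{\bk})(m,n)=S_{\bk}(m+1,n)$ for $m>n$. Define $g\in\fG$ by
\begin{align*}
gb=\tilde{\gamma}_{\emptyset}\,b+\sum_{\bk\ne\emptyset}\tilde{\gamma}_{\bk}Bb_{\bk}.
\end{align*}
Then $\gamma(m,n)=(gb)(m,n)$, and $\alpha=agbA$ by \eqref{eq:xi}.
Similarly $\omega(m,n)$ is a combination of the $S_{\bk}(m+1,n)$ with coefficients in $\C[Y]$.
So $\omega=BE+\pi(a)$ for some $E\in\fA$ and some polynomial $\pi$.
Since $(gb)(m-1,n-1)=(gB)(m-1,n)$ and $gB=Bg'$, equation \eqref{eq:difference} becomes
\begin{align*}
\xi_{m-n}\,(g'-g+\Omega)(m,n)=E(m,n)-\pi(\xi_{n})\delta_{m,n+1}.
\end{align*}
Multiply it by $\xi_{n}-\xi_{m}$.
The entries with $m>n+1$ and Lemma \ref{lem:independence} show that
\begin{align*}
a(g'-g+\Omega)A-[E,a]\in\C[a].
\end{align*}
The entries with $m=n+1$ then give $\pi=0$.
Moreover $X(Y+\hbar)$ divides $(Y-X)E_{\bk}$, and hence $E_{\bk}$, for every $\bk$.
Thus $E\in\C[a]+a\fH A$, so that $E=\lambda+af$ with $\lambda\in\C$ and $f\in\C+\fH A$.
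If $q=1$, then $af\in\fA\cap\fH a=\fA a=a\fB$. Therefore $f\in\fF$ in both cases.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:complete}
Let $0<|q|<1$ or $q=1$.
The map $(f,g)\mapsto T_{f,g}$ is a bijection from the set of balanced pairs
onto the set of higher derivations $T$ such that $Z\circ T=\Lambda Z$ for some $\Lambda\in R$.
\end{thm}

\begin{proof}
The map is well defined by Lemma \ref{lem:well-defined} and Theorem \ref{thm:relation}.
The matrix attached to $T_{f,g}$ by Proposition \ref{prop:Gamma} is $\Gamma=uG_{f,g}$.
Since $\Gamma B\Gamma^{-1}=uB$ and $T_{f,g}(1)=uv$, the map $T_{f,g}$ determines $u$ and $v$.
This proves the injectivity.

We prove the surjectivity by induction on $\nu$, the case $\nu=0$ being trivial.
Let $\nu\ge1$, let $T$ be given, and let $\Gamma$ be its matrix.
By the induction hypothesis there is a pair $(f,g)$ which is balanced modulo $J^{\nu}$
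and satisfies $T\equiv T_{f,g}$ modulo $J^{\nu}$.
We may assume that $uv\in\fA^{0}_{R}$.
Indeed, if $q=1$, adding an element of $\fB\otimes J^{\nu}$ to $f$
changes $uv$ by an arbitrary element of $\fA y\otimes J^{\nu}$.
Below we repeatedly use $JJ^{\nu}=J^{\nu}J=0$,
and we apply the two preceding lemmas to the coordinates with respect to a basis of $J^{\nu}$.

\textit{Step 1: the linearized equation.}
Put $G=u^{-1}\Gamma$. Modulo $J^{\nu}$ it is the matrix of Proposition \ref{prop:G}. Hence
\begin{align*}
GaG^{-1}=\rho(a)+\alpha,\qquad GbG^{-1}=\rho(b)+\beta,
\end{align*}
where $\alpha$ and $\beta$ are strictly lower triangular matrices over $J^{\nu}$.
Define $D$ as in Lemma \ref{lem:extension}. For $w\in x\fA y$ we have
\begin{align*}
D(w)=\Gamma w\Gamma^{-1}-u\rho(w)u^{-1}=T(w)T(1)^{-1}-T_{f,g}(w)(uv)^{-1}.
\end{align*}
This is an element of $\fA^{0}_{R}$ whose matrix has zero diagonal and entries in $J^{\nu}$.
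So it lies in $x\fA y\otimes J^{\nu}$.
By Lemma \ref{lem:extension}, $\alpha\in x\fA\otimes J^{\nu}$
and $\beta=\omega b$ with $\omega\in\fP\otimes J^{\nu}$.

On $tR[[t]]$ we now have
\begin{align*}
G\Theta G^{-1}=\widetilde{\Theta}-\Theta\alpha\Theta,\qquad
GVG^{-1}=\widetilde{V}+(1-V)\omega V.
\end{align*}
These two operators satisfy \eqref{eq:commutation}. By Lemma \ref{lem:defect} this means that
\begin{align*}
\Theta\alpha\Theta V-qV\Theta\alpha\Theta+U\Omega V=[\Theta,(1-V)\omega]\,V,
\end{align*}
where $\Omega\in\fP\otimes J^{\nu}$.
Take the $(m,n-1)$ entry for $m>n\ge2$ and divide it by $[m]-[n]=q^{n}[m-n]$.
In view of \eqref{eq:xi} the result is \eqref{eq:difference}.
So Lemma \ref{lem:difference} gives $f_{1},g_{1},c,\lambda$, with coefficients in $J^{\nu}$, such that
\begin{align*}
\alpha=ag_{1}bA+[c,a],\qquad \beta=B(\lambda+af_{1})b+[c,b].
\end{align*}

\textit{Step 2: correction of the pair.}
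Let $\lambda'=0$ if $|q|<1$.
If $q=1$, let $\lambda'\in J^{\nu}$ be the constant term of $f+f_{1}+g+g_{1}$.
We mark with a star the objects attached to the pair $(f+f_{1}-\lambda',\,g+g_{1})$.
Let $N$ be the diagonal matrix with the entries
\begin{align*}
N_{m}=\sum_{j=1}^{m}(\lambda+\lambda'\xi_{j})\qquad(m\ge0).
\end{align*}
This sequence is either zero or unbounded.
We have $[N,a]=0$ and $[N,b]=B(\lambda+\lambda'a)b$.
Hence $G'=(1-c-N)G$ satisfies
\begin{align*}
G'aG'^{-1}=\rho_{*}(a),\qquad G'bG'^{-1}=\rho_{*}(b).
\end{align*}
It follows that $\widetilde{\Theta}_{*}$ and $\widetilde{V}_{*}$
satisfy \eqref{eq:commutation} on $tR[[t]]$.
By Lemma \ref{lem:defect}, $\Omega_{*}(m,n)=0$ for $n\ge2$.
So $\Omega_{*}=0$, and the new pair is balanced.

\textit{Step 3: comparison of $T$ with $T_{*}$.}
Let $G_{*}$ be the matrix of Proposition \ref{prop:G} for the new pair.
The matrix $G_{*}^{-1}G'$ commutes with $V$, so it is the multiplication by a power series.
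It also commutes with $a$, so this series is a constant, which lies in $1+J^{\nu}$. Therefore
\begin{align*}
\Gamma=u_{*}G_{*}+c'+N\qquad\text{with }c'\in\fA^{1}\otimes J^{\nu}.
\end{align*}
Applying this to $\one$ we see that $c'=T(1)-T_{*}(1)$.
Thus $c'\in x\fA y\otimes J^{\nu}$, and $Z\circ(T-T_{*})=\tau_{0}(c')Z$.
Evaluating the last identity at $a^{j}b$, we get
\begin{align*}
\sum_{n\ge1}d_{n}\xi_{n}^{j}=0\quad(j\ge3),\qquad\text{where }d_{n}=\tau_{n}(c')+N_{n}-\tau_{0}(c')=O(n).
\end{align*}
So the meromorphic function $\sum_{n}d_{n}\xi_{n}^{3}/(1-s\xi_{n})$ of $s$ vanishes identically,
and its residues show that all the $d_{n}$ are zero.
Since $\tau_{n}(c')\to0$, the sequence $N_{n}$ converges to $\tau_{0}(c')$.
Hence $N=0$ and $\tau_{n}(c')=0$ for all $n$.
Lemma \ref{lem:independence} (ii) gives $c'=0$.
Thus $\Gamma=u_{*}G_{*}$, and $T=T_{*}$.
\end{proof}

\section{Applications}\label{sec:application}

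\subsection{Relations attached to cyclic words}

Take $R=\C[\epsilon]/(\epsilon^{2})$.
The map $T=\mathrm{id}+\epsilon P$ satisfies \eqref{eq:Leibniz} if and only if
\begin{align}
P(ww')=P(w)w'+wP(w')-wP(1)w'.
\label{eq:first-order}
\end{align}
For $f\in\fF$ and $g\in\fG$ we have $T_{\epsilon f,\epsilon g}=\mathrm{id}+\epsilon P_{f,g}$, where
\begin{align*}
P_{f,g}(w)=D(w)+afb\,w+w\,agb
\end{align*}
and $D$ is the derivation with $D(a)=agbA$ and $D(b)=Bafb$.
We extend the cyclic derivatives $H\mapsto H_{a},H_{b}$ by linearity.
For $(f,g)=(-H_{a}A,BH_{b})$ we write $P_{H}$ for $P_{f,g}$.
It is the operator in \eqref{eq:intro-cyclic}.

\begin{thm}\label{thm:cyclic}
\begin{enumerate}
\item[(i)] Let $P$ be a linear endomorphism of $\fA^{0}$ satisfying \eqref{eq:first-order}.
Then $Z\circ P$ is a multiple of $Z$ if and only if
\begin{align*}
P=c\cdot\mathrm{id}+P_{r,s}+P_{H}
\end{align*}
with $H\in\fA$ and $c,r,s\in\C$, where $r+s=0$ in the case $q=1$.
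The constants are unique, and $H$ is unique modulo constants and commutators.
\item[(ii)] If $|q|<1$ and $H$ is a word containing both $a$ and $b$, then $Z\circ P_{H}=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Subtracting $c\cdot\mathrm{id}$, we may assume that $P(1)$ has no constant term.
By Theorem \ref{thm:complete} we have to solve $f+g=f'+g'$.
Write $f=r-\phi A$ and $g=s+B\psi$ with $r,s\in\C$. The equation becomes
\begin{align*}
a\phi+b\psi=\phi a+\psi b.
\end{align*}
This is the well-known condition for $(\phi,\psi)$ to be a cyclic gradient \cite{Voiculescu}.
Indeed, it says that $a\phi+b\psi$ is invariant under rotation of words.
So $a\phi+b\psi$ is the sum $aH_{a}+bH_{b}$ of all the rotations of
a unique combination $H$ of non-empty cyclic words, and $(\phi,\psi)=(H_{a},H_{b})$.

If $q=1$, the condition $g\in\fG$ means that $H_{b}\in a\fB$.
This holds exactly when each cyclic word in $H$ has a representative in $\fA$.
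In that case $H_{a}a\in\fB$, and the constant term of $f+g$ is $r+s$.

(ii) Let $(f,g)=(-H_{a}A,BH_{b})$, and write $G_{\epsilon f,\epsilon g}=1+\epsilon K$.
By \eqref{eq:column},
\begin{align}
Z(P_{H}(1))=\tau_{n}(afb)+\sum_{m\ge n}K(m,n)\qquad(n\ge1).
\label{eq:eigenvalue}
\end{align}
Every word in $f$ contains $b$, so $K(n,n)=0$ by the definition of $G_{\epsilon f,\epsilon g}$.
From $[K,a]=agbA$ we get $K(m,n)=\xi_{m-n}(gb)(m,n)$ for $m>n$.
Every word in $g$ contains $a$, so $|(gb)(m,n)|\le C|q|^{n}(m-n)^{C}$ for some $C$.
Hence the right side of \eqref{eq:eigenvalue} tends to $0$ as $n\to\infty$.
Thus $Z(P_{H}(1))=0$, and Theorem \ref{thm:relation} gives the assertion.
\end{proof}

At $q=1$ we have $P_{H}(1)=x(H_{y}-H_{x})y$, with the cyclic derivatives taken in $x$ and $y$.
If $H$ is a word containing both $x$ and $y$,
the cyclic sum formula \cite{HO} states that $Z$ kills this element.
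So $Z\circ P_{H}=0$ in that case too.

\begin{rem}\label{rem:Hoffman}
Let $|q|<1$ and $e_{k}=a^{k-1}Ab$, so that
$Z(e_{k_{1}}\cdots e_{k_{r}})=\zeta_{q}(k_{1},\ldots,k_{r})$.
Take $H=e_{2}=a^{2}b+\hbar ab$. Then
\begin{align*}
P_{H}(w)=D'(w)-e_{2}e_{1}w+we_{3},
\end{align*}
where $D'(w)=D_{H}(w)-[abe_{2},w]$.
The derivation $D'$ satisfies $D'(a)=e_{3}A+e_{2}^{2}$ and $D'(e_{2})=0$.
For $w=e_{2}^{n}e_{3}=e_{2}^{n}ae_{2}$ we obtain
\begin{align*}
\zeta_{q}(2,1,\{2\}^{n},3)=2\zeta_{q}(\{2\}^{n},3,3)+\zeta_{q}(\{2\}^{n+3})
+\hbar\,\zeta_{q}(\{2\}^{n},3,2).
\end{align*}
At $q=1$ this is an identity conjectured by Hoffman and proved by Hirose and Sato \cite{HS}
(see also \cite{HS2}).

This relation is not a linear combination of Takeyama's relations.
To see it, embed $\fH$ in $\C\langle\langle a,e_{1}\rangle\rangle$ by $b=A^{-1}e_{1}$.
There each $\partial_{j}$ is a multiple of the derivation of Ihara, Kaneko and Zagier
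in the letters $a$ and $e_{1}$.
So every homogeneous component of a linear combination of the $\partial_{j}(w)$,
$w\in\widehat{\fH^{0}}$, is a relation among MZVs.
But the component of degree $2n+5$ of our relation is $\hbar e_{2}^{n}e_{3}e_{2}$,
and $\zeta(\{2\}^{n},3,2)>0$.
\end{rem}

\subsection{Homomorphisms and ordinary derivations}

We return to a general $R$ and treat the case $T(1)=1$.

\begin{thm}\label{thm:hom}
For every polynomial $\mu$ in one variable with coefficients in $J$,
there is a unique algebra homomorphism $\Delta_{\mu}:\fH\to\fH_{R}$ such that
\begin{align*}
\Delta_{\mu}(a)=a\,(1+\mu(z)Ab)^{-1},\qquad \Delta_{\mu}(z)=z.
\end{align*}
The restrictions of the $\Delta_{\mu}$ are exactly the algebra homomorphisms
$T:\fA^{0}\to\fA^{0}_{R}$ such that $T\equiv\mathrm{id}$ modulo $J$ and $Z\circ T=Z$.
\end{thm}

\begin{proof}
Since $(uv)^{-1}=1-a(f+g-gbaf)b$, Theorem \ref{thm:complete} shows that these $T$
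correspond to the pairs for which both sides of \eqref{eq:main} vanish.

Put $M=\mu(BA-\hbar)$ and $M'=\mu(z)$, so that $AM=M'A$ and $MB=BM'$. Set
\begin{align*}
f_{\mu}=M(1+bAM)^{-1},\qquad g_{\mu}=-(1+\hbar Mb)^{-1}M.
\end{align*}
This is a pair, with
\begin{align*}
f'_{\mu}=(1+M'Ab)^{-1}M',\qquad g'_{\mu}=-M'(1+\hbar bM')^{-1}.
\end{align*}
After the denominators are cleared, the two sides of \eqref{eq:main} become
\begin{align*}
&(1+\hbar Mb)M-M(1+bAM)+MbaM=0,\\
&M'(1+\hbar bM')-(1+M'Ab)M'+M'abM'=0.
\end{align*}
So the pair is balanced and $v=u^{-1}$.
The homomorphism $w\mapsto u\rho(w)u^{-1}$ sends $A$ to $Au^{-1}$ and $B$ to $uB$.
Hence it fixes $z$ and sends $a$ to $a(1-f'_{\mu}Ab)=a(1+M'Ab)^{-1}$.
This gives $\Delta_{\mu}$. It is unique because $\Delta_{\mu}(A)$ is not a zero divisor.

Conversely, let both sides of \eqref{eq:main} vanish for $(f,g)$.
Suppose that $(f,g)\equiv(f_{\mu},g_{\mu})$ modulo $J^{k}$, which is true for $k=1$.
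Modulo $J^{k+1}$ the difference $(f_{1},g_{1})$ satisfies $f_{1}+g_{1}=f'_{1}+g'_{1}=0$, and so
\begin{align*}
BAf_{1}=Bf'_{1}A=f_{1}BA.
\end{align*}
The centralizer of $BA$ in $\C\langle A,B\rangle$ is $\C[BA]$.
Indeed, it is graded and has no element of degree $1$,
and its homogeneous elements of degree at least $2$ are divisible by $BA$ on the left.
Hence $f_{1}=\mu_{1}(BA-\hbar)$ for a polynomial $\mu_{1}$ over $J^{k}$,
and $(f,g)\equiv(f_{\mu+\mu_{1}},g_{\mu+\mu_{1}})$ modulo $J^{k+1}$.
The theorem follows by induction on $k$.
\end{proof}

For words in $a$ and $Ab$, the identity $Z\circ\Delta_{\mu}=Z$ is a generating function
for the linear part of Kawashima's relation and of its $q$-analogue \cite{Kawashima,T0}.
Theorem \ref{thm:hom} shows that no other homomorphism congruent to the identity preserves $Z$.
In the first order we recover the derivation relations of \cite{T} and \cite{IKZ},
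together with their converse.

\begin{cor}\label{cor:derivation}
\begin{enumerate}
\item[(i)] Let $0<|q|<1$. A derivation $\partial$ of $\widehat{\fH^{0}}$ satisfies
$Z_{q}\circ\partial=0$ if and only if it is a finite linear combination of
Takeyama's derivations $\partial_{n}$.
\item[(ii)] The image of a derivation of $\mathfrak{h}^{0}$ consists of relations among MZVs
if and only if the derivation is a finite linear combination of those of Ihara, Kaneko and Zagier.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:hom} to $T=\mathrm{id}+\epsilon\partial$ with $\epsilon^{2}=0$.
From \eqref{eq:partial} we have $\partial_{n}(z)=0$.
Hence $\Delta_{\mu}=\mathrm{id}+(-1)^{n-1}n\,\epsilon\,\partial_{n}$ for $\mu(z)=\epsilon z^{n-1}$,
and $\Delta_{\mu}-\mathrm{id}$ is linear in $\mu$. This proves (i).
For $q=1$ we have $z=x+y$ and $Ab=y$, which gives (ii).
\end{proof}

\end{document}
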